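\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Distr}{\mathit{Distr}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}

\title{The Price of Transitivity in\\ Approximate Probabilistic Bisimulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far $\eps$-bisimilar labeled Markov chains (LMCs) can be from being exactly bisimilar. Two such LMCs with $n\ge5$ states in total can be made bisimilar by a perturbation of size $\min\{1,(n-3)\eps\}$, and this is optimal for every $n$ and $\eps$. For all fixed $0<\eps\le\delta<1$, it is \NP-hard to tell whether a perturbation of size $\eps$ suffices or none of size $\delta$ does. Under the Exponential Time Hypothesis, we determine the best polynomial-time approximation ratio for the smallest perturbation to be $n/\log n$, up to a factor $(\log\log n)^{1+o(1)}$. We also show that weak $\eps$-bisimilarity is \coNP-complete, which answers a question of Spork, Baier, Katoen, Piribauer and Quatmann.
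\end{abstract}

\section{Introduction}

Probabilistic bisimilarity \cite{LS} allows a model checker to replace a labeled Markov chain (LMC) by a quotient with the same $\mathrm{PCTL}^*$ properties \cite{BK}. It depends on the exact transition probabilities, which in applications are often only estimates. Approximate notions of bisimulation therefore admit a tolerance $\eps$. The standard one is the \emph{$\eps$-bisimilarity} $\sim_\eps$ of Desharnais, Laviolette and Tracol \cite{DLT} (see also \cite{DS}). It is decidable in polynomial time, but it is not transitive and so does not define a quotient.

Spork, Baier, Katoen, Piribauer and Quatmann \cite{SBKPQ} study three alternatives whose witnesses are equivalences. \emph{Transitive $\eps$-bisimilarity} $\sim^*_\eps$ asks for an $\eps$-bisimulation that is an equivalence. \emph{Branching $\eps$-bisimilarity} $\approx^b_\eps$ is a variant that ignores steps within a class. \emph{$\eps$-perturbed bisimilarity} $\simeq_\eps$, which builds on the $\eps$-quotients of Kiefer and Tang \cite{KT}, asks that the models become bisimilar when each transition distribution is changed by at most $\eps$ in $L_1$-norm. They also introduce a non-transitive \emph{weak $\eps$-bisimilarity} $\approx^w_\eps$.

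Their results show that transitivity has two costs. The first is tolerance: for small $\eps$ there are $\eps$-bisimilar LMCs that are not $\frac14$-perturbed bisimilar, and the underlying construction gives thresholds up to $\frac12$. For graph-isomorphic LMCs with $n$ states in total they prove a lower bound of $(\frac n2-3)\eps$ when $\eps=O(n^{-3})$. The second cost is complexity: $\simeq_\eps$, $\sim_\eps^*$ and $\approx^b_\eps$ are \NP-complete when $\eps$ is part of the input. The reduction starts from \textsc{SubsetSum}, uses exponentially small tolerances, and separates the two answers by a factor of at most $2$. The complexity of $\approx^w_\eps$ is left open. Table~\ref{tab} compares these results, which are the best we know of, with ours.

Other related work concerns different optimization goals. Minimizing the \emph{number of states} of an approximate quotient is \NP-hard \cite{EM,KT}. Kiefer and Tang also show that one particular strategy, merging along the transitive closure of $\sim_\eps$, can require an arbitrarily large multiple of $\eps$ \cite{KT}. Fatmi, Kiefer, Main and Parker \cite{FKMP} prove \NP-completeness when probabilities may be changed by any amount but no transition may be added.

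\begin{table}[t]
\centering\small
\caption{Earlier and new results. Here $n$ is the total number of states.}\label{tab}
\smallskip
\begin{tabular}{lll}
Question & Spork et al.\ \cite{SBKPQ} & This paper\\ \hline
Perturbation needed if $\M\sim_\eps\N$ & can reach $\frac12$ & worst case $\min\{1,(n-3)\eps\}$\\
\quad for graph-isomorphic LMCs & $\ge(\frac n2-3)\eps$, $\eps=O(n^{-3})$ & supremum $\min\{1,(n-3)\eps\}$\\
\NP-hardness of $\simeq_\eps,\sim_\eps^*,\approx_\eps^b$ & $\eps$ in the input & every fixed gap $0<\eps\le\delta<1$\\
Approximating the least tolerance & not considered & \NP-hard within $n^{1-\kappa}$\\
Deciding $\approx^w_\eps$ & open & \coNP-complete
\end{tabular}
\end{table}

\smallskip\noindent\textbf{Main Contributions.}
\begin{enumerate}
\item We find the exact worst-case gap between $\sim_\eps$ and both $\simeq_\delta$ and $\sim^*_\delta$, for every $n\ge 5$ and every $\eps$ (Theorem~\ref{thm:exact}).
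\item For all fixed $0<\eps\le\delta<1$ we prove that it is \NP-hard to distinguish $\M\simeq_\eps\N$ from $\M\nsim_\delta^*\N$ (Theorem~\ref{thm:gap}). This is the whole range, since the problem is easy for $\eps=0$ and for $\delta=1$.
\item We show that the least tolerance is \NP-hard to approximate within $n^{1-\kappa}$ for every $\kappa>0$, and that the Exponential Time Hypothesis (ETH) excludes the ratio $o(n/\log n)$ (Theorem~\ref{thm:ratio}). For $\simeq_\eps$ and $\sim^*_\eps$ we give a polynomial-time algorithm that comes within a factor $(\log\log n)^{1+o(1)}$ of the latter bound (Theorem~\ref{thm:alg}).
\item We prove that $\approx_\eps^w$ is \coNP-complete for every fixed rational $\eps\in(0,1)$ (Theorem~\ref{thm:weak}).
\end{enumerate}

\noindent\textbf{Structure.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:exact} compares $\eps$-bisimulation with perturbed bisimulation, Section~\ref{sec:complexity} treats the complexity of the transitive notions, and Section~\ref{sec:weak} treats weak $\eps$-bisimulation. Section~\ref{sec:concl} lists what remains open. Proofs that are omitted or only sketched in the main text are given in full in the appendix.

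\section{Preliminaries}\label{sec:prelim}

\textbf{Labeled Markov chains.} An LMC $\M=(S,P,s_{\mathit{init}},l)$ consists of a finite set $S$ of states, a transition function $P\colon S\to\Distr(S)$, an initial state and a labeling $l\colon S\to2^{AP}$. In algorithmic problems all probabilities are rational. We write distributions as convex combinations of states. A relation between states is applied to LMCs $\M,\N$ by applying it to their initial states in the disjoint union $\M\oplus\N$. The set of states with the same label as $s$ is $L(s)$. By $\Pr_s(B\U A)$ we denote the probability of reaching $A$ from $s$, in zero or more steps, while visiting only states of $B$ beforehand.

\smallskip\noindent\textbf{Relations.} For $R\subseteq S\times S$, let $R(A)$ be the image of $A\subseteq S$. The set $A$ is \emph{$R$-closed} if $R(A)\subseteq A$. If $R$ is an equivalence, then $[u]_R$ is the class of $u$, and $P_R(u)\in\Distr(S/R)$ is the distribution that $P(u)$ induces on the classes.

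\smallskip\noindent\textbf{Approximate bisimulations.} We use the definitions of \cite{DLT,SBKPQ}. Let $R$ be reflexive and symmetric and relate only equally labeled states. Then $R$ is
\begin{itemize}
\item an \emph{$\eps$-bisimulation} if $P(u)(A)\le P(v)(R(A))+\eps$ for all $(u,v)\in R$ and $A\subseteq S$;
\item a \emph{weak $\eps$-bisimulation} if $\Pr_u(L(u)\U A)\le\Pr_v(L(v)\U R(A))+\eps$ for all $(u,v)\in R$ and $A\subseteq S$;
\item a \emph{branching $\eps$-bisimulation} if it is an equivalence and $|\Pr_u([u]_R\U A)-\Pr_v([v]_R\U A)|\le\eps$ for all $(u,v)\in R$ and $R$-closed $A$;
\item an \emph{$\eps$-perturbed bisimulation} if it is an equivalence and there is $P'\colon S\to\Distr(S)$ with $\|P(u)-P'(u)\|_1\le\eps$ for all $u$ and $P'_R(u)=P'_R(v)$ for all $(u,v)\in R$.
\end{itemize}
We write $s\sim_\eps t$, $s\approx^w_\eps t$, $s\approx^b_\eps t$ and $s\simeq_\eps t$ if a relation of the respective kind contains $(s,t)$, and $s\sim^*_\eps t$ if a transitive $\eps$-bisimulation does. The largest $\eps$-bisimulation is computable in polynomial time \cite{DLT}, and $\sim_0$, $\sim_0^*$ and $\simeq_0$ all equal bisimilarity.

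An equivalence $R$ that respects labels is a $\delta$-bisimulation iff
\begin{equation}\label{eq:tv}
|P(u)(A)-P(v)(A)|\le\delta\quad\text{for all $(u,v)\in R$ and all $R$-closed $A$,}
\end{equation}
that is, iff $\|P_R(u)-P_R(v)\|_1\le2\delta$ on $R$. We often use the following case: if $\delta<1$ and $P(u)(A)=1$, then $P(v)(A)>0$.

The next lemma is the centroid characterization of \cite[Sect.~4]{SBKPQ}; see also \cite{KT}.

\begin{lemma}\label{lem:centre}
An equivalence $R$ that respects labels is an $\eps$-perturbed bisimulation iff every class $C$ has a \emph{center} $\mu_C\in\Distr(S/R)$ with $\|P_R(u)-\mu_C\|_1\le\eps$ for all $u\in C$. In this case $R$ is a transitive $\eps$-bisimulation.
\end{lemma}
\begin{proof}
Given $P'$, take $\mu_C=P'_R(u)$ for $u\in C$. Conversely, let $u\in C$. Scale $P(u)$ down on each class that has more mass than under $\mu_C$, and add the missing mass to some state of each class that has less. This changes $P(u)$ by $\|P_R(u)-\mu_C\|_1$. The last claim is the triangle inequality.
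\end{proof}

Taking $\{s,t\}$ as the only nontrivial class, with the midpoint as its center, shows that $s\simeq_1t$ whenever $l(s)=l(t)$. For such states let $d^*$, $d^\simeq$ and $d^b$ be the least $\eps$ with $s\sim^*_\eps t$, $s\simeq_\eps t$ and $s\approx^b_\eps t$, respectively. Thus $d^*\le d^\simeq\le1$. An algorithm approximates one of these values $d$ within $r$ if it returns a number in $[d,rd]$. Logarithms are to base $2$.

\section{$\eps$-Bisimulation and Perturbed Bisimulation}\label{sec:exact}

We begin with the cost of taking a transitive closure.

\begin{lemma}\label{lem:closure}
Let $R$ be the transitive closure of an $\eps$-bisimulation $G$.
\begin{enumerate}
\item[(i)] If every class of $R$ has at most $m$ states, then $R$ is an $(m-1)\eps$-perturbed bisimulation.
\item[(ii)] If any two states in the same class are joined by a $G$-path with at most $D$ edges, then $R$ is a $2D\eps$-perturbed bisimulation.
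\end{enumerate}
\end{lemma}
\begin{proof}
An $R$-closed set $A$ satisfies $G(A)=A$. Hence $\|P_R(u)-P_R(v)\|_1\le2\eps$ for $(u,v)\in G$. For (i), take a spanning tree of a class. The middle of a longest path in the tree is a vertex or the midpoint of an edge, and it has distance at most $(m-1)/2$ from every vertex. Take the distribution of this vertex, or the average of the distributions of the two endpoints, as the center. For (ii), the distribution of any member of the class is a center.
\end{proof}

For two states of a single LMC, a chain that appears in \cite[Sect.~3.1]{SBKPQ} as an example of non-transitivity already shows that this cannot be improved.

\begin{example}\label{ex:ladder}
Let $L\ge1$ and $p_i=\min\{1,i\eps\}$. The \emph{ladder} has equally labeled states $\lambda_0,\dots,\lambda_L$, an absorbing state $x$ with another label, and
$P(\lambda_i)=(1-p_i)\lambda_{\min\{i+1,L\}}+p_ix$. Consecutive states $\lambda_i,\lambda_{i+1}$ are $\eps$-bisimilar. Suppose that a transitive $\delta$-bisimulation with $\delta<1$ has a class $K\ni\lambda_0,\lambda_1$. Then $P(\lambda_0)(K)=1$, so every member of $K$ has a successor in $K$. By induction $\lambda_L\in K$, and therefore $\delta\ge p_L$.

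Conversely, in an LMC with $n$ states, either all states have the same label and are bisimilar, or Lemma~\ref{lem:closure} applies with $m=n-1$. So for states of one LMC with $n\ge3$ states, the worst-case tolerance is exactly $\min\{1,(n-2)\eps\}$.
\end{example}

This argument does not apply to two different LMCs. Two disjoint copies of the ladder, started in $\lambda_0$ and $\lambda_1$, are $\eps$-perturbed bisimilar, because one can match them with an offset of one. We therefore interleave two ladders and add a feedback edge that forces a second, conflicting offset.

\begin{theorem}\label{thm:exact}
Let $n\ge5$, $\eps\in(0,1]$ and $\theta=\min\{1,(n-3)\eps\}$.
\begin{enumerate}
\item[(i)] If $\M$ and $\N$ have $n$ states in total and $\M\sim_\eps\N$, then $\M\simeq_\theta\N$.
\item[(ii)] There are $\M$ and $\N$ with $n$ states in total, two labels and at most two successors per state, such that $\M\sim_\eps\N$, but $\M\nsim^*_\delta\N$ and $\M\not\simeq_\delta\N$ for every $\delta<\theta$.
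\item[(iii)] If $n$ is even and $\delta<\theta$, there are graph-isomorphic $\M$ and $\N$ with $n$ states in total such that $\M\sim_\eps\N$, but $\M\nsim^*_\delta\N$ and $\M\not\simeq_\delta\N$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of (ii)]
Let $L=n-3$ and $p_i=\min\{1,i\eps\}$, so that $p_L=\theta$. The states $v_0,\dots,v_L$ carry one label and the states $x_0,x_1$ another. Put $i^+=i+2$ for $i\le L-2$ and $i^+=i$ otherwise, and let
\[
P(v_i)=(1-p_i)\,v_{i^+}+p_i\,x_{i\bmod2},\qquad P(x_0)=v_2,\qquad P(x_1)=v_1 .
\]
The states with even index form $\M$, with initial state $v_0$. Those with odd index form $\N$, with initial state $v_1$.

Let $G$ be the reflexive and symmetric closure of $(x_0,x_1)$ and all pairs $(v_i,v_{i+1})$. For $i<L$, the indices $i^+$ and $(i+1)^+$ differ by one. So mass $1-p_{i+1}$ of $P(v_i)$ and $P(v_{i+1})$ lies on a $G$-related pair of $v$-states, and mass $p_i$ lies on the related pair $x_0,x_1$. These masses add up to at least $1-\eps$. The successors of $x_0$ and $x_1$ are related as well. Hence $G$ is an $\eps$-bisimulation.

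Now suppose that $R$ is a transitive $\delta$-bisimulation with $\delta<\theta$ and $(v_0,v_1)\in R$. We first show that $(x_0,x_1)\in R$. Assume not, and let $(v_i,v_{i+1})\in R$. Apply \eqref{eq:tv} to the union of the classes of $v_{i^+}$ and $x_{i\bmod 2}$, which has probability $1$ under $P(v_i)$. This gives $(v_{i^+},v_{(i+1)^+})\in R$. Starting from $(v_0,v_1)$, we conclude for either parity of $L$ that $v_{L-1}$ and $v_L$ are related. But $v_L$ enters the class of $x_{L\bmod2}$ with probability $\theta>\delta$, and $v_{L-1}$ does so with probability $0$. This is a contradiction.

From $(x_0,x_1)\in R$ we get $(v_2,v_1)\in R$. So $v_0,v_1,v_2$ lie in one class $K$, and $P(v_0)(K)=1$. Every $v_i\in K$ therefore has a successor in $K$, which must be $v_{i^+}$. Since $K$ contains both $v_0$ and $v_1$, it contains $v_L$. Then $P(v_0)(K)-P(v_L)(K)=\theta>\delta$, again a contradiction. Thus $\M\nsim_\delta^*\N$, and Lemma~\ref{lem:centre} gives $\M\not\simeq_\delta\N$.
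\end{proof}

Parts (i) and (iii) are proved in Appendix~\ref{app:exact}. In particular, $\lceil1/\eps\rceil+3$ states suffice for two $\eps$-bisimilar LMCs to require the perturbation $1$, which is enough for \emph{any} two LMCs with equally labeled initial states.

\section{Complexity of Perturbed, Transitive and Branching $\eps$-Bisimulation}\label{sec:complexity}

\subsection{Hardness}

Our reductions are easier to describe with labels on transitions. A \emph{generator} over a finite alphabet $\Gamma$ has a finite set $Q$ of \emph{nodes}, an initial node, and for each node a distribution over $\Gamma\times Q$. If the outcome is $(\sigma,u')$, we say that the node \emph{emits $\sigma$ and moves to $u'$}. We regard a generator as an LMC on $Q\cup(\Gamma\times Q)$. Nodes have the empty label and the given distributions. The state $(\sigma,u')$ has label $\{\sigma\}$ and moves to $u'$ with probability $1$.

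An equivalence on nodes extends to this LMC by relating $(\sigma,u)$ and $(\sigma,v)$ whenever $u$ and $v$ are related. The condition of Lemma~\ref{lem:centre} then only has to be checked for classes of nodes.

No state of a generator has a successor with its own label. So for an equivalence $R$ that respects labels and an $R$-closed $A$, the probability $\Pr_u([u]_R\U A)$ is $1$ if $u\in A$ and $P(u)(A)$ otherwise, and $P(u)([u]_R)=0$. Hence, as observed in \cite{SBKPQ}, the branching $\delta$-bisimulations are exactly the transitive $\delta$-bisimulations. All hardness results below therefore cover $\approx_\delta^b$ too.

\begin{lemma}\label{lem:match}
Let $R$ be a transitive $\delta$-bisimulation with $\delta<1$, and let $u,v$ be related nodes. Call a letter $\sigma$ \emph{matched} if $u$ and $v$ have successors $(\sigma,u')$ and $(\sigma,v')$ with $(u',v')\in R$. Then $u$ emits a matched letter with probability at least $1-\delta$.
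\end{lemma}
\begin{proof}
Let $A$ be the union of the classes of the successors of $v$. By \eqref{eq:tv}, $P(u)(A)\ge1-\delta$. A successor $(\sigma,u')\in A$ of $u$ is related to a successor of $v$ with the same label, say $(\sigma,v')$. Applying \eqref{eq:tv} to these two states gives $(u',v')\in R$.
\end{proof}

Theorem~\ref{thm:exact} shows that $\sim_\eps$ is a poor predictor of $\simeq_\delta$. The next theorem shows that no efficient test does better on fixed tolerances.

\begin{theorem}\label{thm:gap}
Fix $0<\eps\le\delta<1$. Given $\M$ and $\N$, it is \NP-hard to distinguish the case $\M\simeq_\eps\N$ from the case $\M\nsim^*_\delta\N$. The same holds with $\approx^b_\delta$ in place of $\sim^*_\delta$.
\end{theorem}
\begin{proof}[Proof sketch]
We reduce from Label Cover. For each vertex of the instance, both LMCs contain a gadget whose nodes are indexed by an abelian group, and a label of the vertex is encoded as a \emph{shift} between the two gadgets. On one side of the graph, the emitted letters force a shift to be a short nonzero integer vector. On the other side, transitivity forces it to be unique. A transitive $\delta$-bisimulation has to connect these shifts along a $(1-\delta)^2$ fraction of the edges, which suffices to recover a good labeling. See Appendix~\ref{app:gap}.
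\end{proof}

The three problems lie in \NP\ \cite{SBKPQ}. So each of $\simeq_\eps$, $\sim_\eps^*$ and $\approx^b_\eps$ is \NP-complete for every fixed rational $\eps\in(0,1)$. For tolerances that shrink with the size of the model, a second reduction gives a much larger ratio. Recall that ETH asserts that 3-SAT has no subexponential-time algorithm.

\begin{theorem}\label{thm:ratio}
For every $\kappa>0$, it is \NP-hard to approximate any of $d^\simeq$, $d^*$ and $d^b$ within $n^{1-\kappa}$ for two LMCs with $n$ states in total. Under ETH, no polynomial-time algorithm approximates any of them within $o(n/\log n)$. Both statements hold for LMCs with three labels and at most three successors per state.
\end{theorem}
\begin{proof}[Proof sketch]
We reduce from 1-in-3-SAT. The LMC $\M$ contains one ladder of length $L$, and $\N$ contains one per variable. A variable is true or false according to whether its ladder is matched with that of $\M$ at offset $0$ or $1$. As in Example~\ref{ex:ladder}, no ladder can use both offsets. This yields a gap between $1/L$ and $1/3$ with $O(L)$ states per clause. See Appendix~\ref{app:ratio}.
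\end{proof}

\begin{remark}
Following the definition in \cite{SBKPQ}, a perturbation of $\M\oplus\N$ may add transitions between $\M$ and $\N$. Our lower bounds remain true if this is forbidden. Negative statements only become easier. In the positive instances of both reductions every class meets both LMCs, so the proof of Lemma~\ref{lem:centre} can keep each perturbation within its own LMC.
\end{remark}

\subsection{Approximation}

Example~\ref{ex:ladder} and Theorem~\ref{thm:exact} show that the least $\eps$ with $s\sim_\eps t$ estimates $d^\simeq$ only up to a factor linear in $n$. A limited amount of search does better and almost meets the bound of Theorem~\ref{thm:ratio}.

\begin{theorem}\label{thm:alg}
For equally labeled states of an LMC with $n$ states, $d^\simeq$ and $d^*$ can be approximated in polynomial time within
\[
O\!\left(\frac{n\,\log\log n\,\log\log\log n}{\log n}\right).
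\]
The algorithm also returns a perturbed bisimulation with the reported tolerance.
\end{theorem}
\begin{proof}[Proof sketch]
If the components of the largest $\eps$-bisimulation have small diameter, Lemma~\ref{lem:closure} applies. Otherwise a breadth-first search in some component has a thin layer. We guess how an optimal equivalence divides this layer, split the component accordingly, and repeat. Choosing layers as in Seymour's region-growing argument \cite{Seymour} keeps the total number of guessed bits logarithmic. See Appendix~\ref{app:alg}.
\end{proof}

Trade-offs of this kind between running time and ratio are known for other problems that are hard to approximate \cite{BLP}.

\section{Weak $\eps$-Bisimulation}\label{sec:weak}

Weak $\eps$-bisimulations need not be transitive, and for $\eps=0$ weak bisimilarity is decidable in polynomial time \cite{BH}. One might thus expect $\approx^w_\eps$ to be as easy as $\sim_\eps$. However, the set $A$ in the definition may contain states with the same label as $u$. A path can then visit several states of $A$, so $\Pr_u(L(u)\U A)$ is not additive in $A$. This is enough to encode cuts in a graph.

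\begin{theorem}\label{thm:weak}
Given an LMC, states $s,t$ and a rational $\eps\in[0,1]$, deciding $s\approx^w_\eps t$ is \coNP-complete. It is \coNP-hard for every fixed rational $\eps\in(0,1)$.
\end{theorem}
\begin{proof}[Proof sketch]
A sequence of violated inequalities certifies $s\not\approx^w_\eps t$. For hardness, $s$ chooses a random oriented edge of a graph, visits a state that represents its tail, and with small probability also visits one that represents its head. The state $t$ only visits the tail. The difference between their probabilities of hitting a set of vertices is proportional to the size of the cut defined by that set. See Appendix~\ref{app:weak}.
\end{proof}

\section{Conclusion and Future Work}\label{sec:concl}

Passing from $\eps$-bisimilarity of two LMCs to a notion that supports quotients costs, in the worst case, exactly a factor $n-3$ in tolerance, up to the trivial bound $1$. No fixed gap between two tolerances in $(0,1)$ makes the transitive notions tractable, unless $\textsf{P}=\NP$. Weak $\eps$-bisimilarity is intractable too, but is \coNP-complete instead of \NP-complete.

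We have not determined the optimal approximation ratio exactly: Theorems~\ref{thm:ratio} and~\ref{thm:alg} differ by a factor $\log\log n\,\log\log\log n$. Our algorithm also does not cover $d^b$. Finally, the reduction for Theorem~\ref{thm:weak} creates only a small gap, so the least $\eps$ with $s\approx_\eps^wt$ may still be well approximable.

\begin{thebibliography}{99}\small
\bibitem{ABSS} S.~Arora, L.~Babai, J.~Stern, Z.~Sweedyk. The hardness of approximate optima in lattices, codes, and systems of linear equations. \emph{J. Comput. Syst. Sci.} 54(2), 1997.
\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45(3), 1998.
\bibitem{BH} C.~Baier, H.~Hermanns. Weak bisimulation for fully probabilistic processes. \emph{CAV} 1997.
\bibitem{BK} C.~Baier, J.-P.~Katoen. \emph{Principles of Model Checking}. MIT Press, 2008.
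\bibitem{BLP} \'E.~Bonnet, M.~Lampis, V.~Th.~Paschos. Time-approximation trade-offs for inapproximable problems. \emph{J. Comput. Syst. Sci.} 92, 2018.
\bibitem{DLT} J.~Desharnais, F.~Laviolette, M.~Tracol. Approximate analysis of probabilistic processes: logic, simulation and games. \emph{QEST} 2008.
\bibitem{DS} J.~Desharnais, A.~Sokolova. $\eps$-Distance via L\'evy-Prokhorov lifting. arXiv:2507.10732.
\bibitem{EM} E.~Even-Dar, Y.~Mansour. Approximate equivalence of Markov decision processes. \emph{COLT} 2003.
\bibitem{FKMP} S.~Z.~Fatmi, S.~Kiefer, J.~C.~A.~Main, D.~Parker. Perturbation equivalence in labelled Markov chains. arXiv:2609.13401, 2026.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45(4), 1998.
\bibitem{GJS} M.~R.~Garey, D.~S.~Johnson, L.~Stockmeyer. Some simplified NP-complete graph problems. \emph{Theor. Comput. Sci.} 1(3), 1976.
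\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63(4), 2001.
\bibitem{KT} S.~Kiefer, Q.~Tang. Approximate bisimulation minimisation. \emph{FSTTCS} 2021. arXiv:2110.00326.
\bibitem{LS} K.~G.~Larsen, A.~Skou. Bisimulation through probabilistic testing. \emph{Inf. Comput.} 94(1), 1991.
\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27(3), 1998.
\bibitem{Schaefer} T.~J.~Schaefer. The complexity of satisfiability problems. \emph{STOC} 1978.
\bibitem{Seymour} P.~D.~Seymour. Packing directed circuits fractionally. \emph{Combinatorica} 15(2), 1995.
\bibitem{SBKPQ} T.~Spork, C.~Baier, J.-P.~Katoen, J.~Piribauer, T.~Quatmann. A spectrum of approximate probabilistic bisimulations. \emph{CONCUR} 2024, LIPIcs 311, 37:1--37:19. Full version: arXiv:2407.07584.
\end{thebibliography}

\appendix

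\section{Proofs of Section~\ref{sec:exact}}\label{app:exact}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(i)]
The initial states have the same label, so $\M\simeq_1\N$. It remains to show $\M\simeq_{(n-3)\eps}\N$. Let $G$ be an $\eps$-bisimulation that relates the initial states. If no label occurs more than $n-2$ times, Lemma~\ref{lem:closure}(i) gives the claim. If all states have the same label, they are all bisimilar.

Otherwise all states but one have the same label, and we may assume that the exception lies in $\M$. Let $S^\N$ be the state set of $\N$ and put $K=G(S^\N)$. The states of $K$ are equally labeled and include both initial states. Each $u\in K$ is related to some $w\in S^\N$, so
\[
1=P(w)(S^\N)\le P(u)(K)+\eps .
\]
Take the equivalence whose only nontrivial class is $K$, and as center of $K$ the point mass on $K$. Its distance from the members of $K$ is at most $2\eps\le(n-3)\eps$, and Lemma~\ref{lem:centre} applies.
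\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(iii)]
Take the LMCs and the relation $G$ from the proof of (ii). As $L$ is odd, $v_{2i}\mapsto v_{2i+1}$ and $x_0\mapsto x_1$ define a bijection $f\subseteq G$ from $\M$ to $\N$ that preserves labels and initial states. Choose $0<\eta<(\theta-\delta)/2$. Replace $P(u)$ by $\tilde P(u)=(1-\eta)P(u)+\eta\,\nu_u$, where $\nu_u$ is uniform on the LMC containing $u$. Both transition graphs are now complete, so $f$ is a graph isomorphism.

Because $f\subseteq G$, we have $\nu_u(A)\le\nu_v(G(A))$ for all $u,v$ and $A$. Hence $G$ is still an $\eps$-bisimulation. On the other hand, $|\tilde P(u)(A)-P(u)(A)|\le\eta$. By \eqref{eq:tv}, a transitive $\delta$-bisimulation for $\tilde P$ is a transitive $(\delta+2\eta)$-bisimulation for $P$. By (ii) it cannot relate the initial states.
\end{proof}

\section{Proofs of Section~\ref{sec:complexity}}

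\subsection{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

An instance of Label Cover over $\Sigma=\{0,\dots,q-1\}$ is a simple bipartite graph with sides $Y$ and $X$, in which all vertices of $Y$ have the same positive degree, together with a map $\pi_{yx}\colon\Sigma\to\Sigma$ for each edge $yx$. A labeling $\ell\colon Y\cup X\to\Sigma$ \emph{satisfies} $yx$ if $\pi_{yx}(\ell(y))=\ell(x)$. We use the following standard consequence of the PCP theorem and parallel repetition \cite{ALMSS,Raz,Feige}.

\begin{quote}
For every $\gamma>0$ there is a $q$ such that it is \NP-hard to distinguish instances in which some labeling satisfies all edges from instances in which every labeling satisfies less than a $\gamma$ fraction of them.
\end{quote}

The decoding of short integer vectors into labels below is in the spirit of Arora, Babai, Stern and Sweedyk \cite{ABSS}.

\smallskip\noindent\textbf{Construction.} Put $\eta=1-\delta$, $W=\lceil1/\eps\rceil\ge2$ and $\gamma=\eta^2/(2W)$, and take $q$ as above. Let $B=2W$ and $H=B^q$, and fix a prime $p>2WH$. Let $I_1,\dots,I_T$ list the subsets of $\Sigma$. All of these are constants. For a vector $a$ indexed by $\Sigma$, write $a(I)=\sum_{c\in I}a_c$. For $\beta\in\{0,1\}$ and an edge $yx$, define
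\[
V^\beta=\{a\in\Z_p^\Sigma\mid a(\Sigma)=\beta\},\qquad
\varphi_{yx}(a)=\sum_{c\in\Sigma}a_c\,B^{\pi_{yx}(c)}\in\Z_p .
\]
The \emph{window} of width $w\le p/2$ at $h\in\Z_p$ is $\{h+1,\dots,h+w\}\subseteq\Z_p$. The windows at $h$ and $h'$ meet only if $h'-h$ is congruent to an integer of absolute value less than $w$. If $h'=h+g$ with $0\le g\le w$, their uniform distributions have $L_1$-distance $2g/w$.

The generator $\mathcal G^\beta$ has alphabet $Y\sqcup X\sqcup\Z_p$ and the following nodes, where $y\in Y$, $x\in X$, $a\in V^\beta$ and $h\in\Z_p$. All random choices are uniform and independent.
\begin{itemize}
\item The initial node chooses $y\in Y$ and $a\in V^\beta$, emits $y$ and moves to $(y,1,a)$.
\item For $1\le j\le T$, the node $(y,j,a)$ emits a letter from the window of width $W$ at $a(I_j)$ and moves to $(y,j+1,a)$.
\item The node $(y,T+1,a)$ chooses a neighbor $x$ of $y$, emits $x$ and moves to $(x,\varphi_{yx}(a))^\beta$.
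\item The node $(x,h)^\beta$ emits a letter from the window of width $WH$ at $h$ and moves to $(x,h+1)^\beta$.
\end{itemize}
Let $\M=\mathcal G^0$ and $\N=\mathcal G^1$. Both have polynomial size.

\smallskip\noindent\textbf{Completeness.} Suppose that $\ell$ satisfies all edges, and let $e_c$ denote the $c$-th unit vector. Pair the two initial nodes, and pair
\[
(y,j,a)\ \text{ with }\ (y,j,a+e_{\ell(y)}),\qquad (x,h)^0\ \text{ with }\ (x,h+B^{\ell(x)})^1 .
\]
This is a bijection between the nodes of $\M$ and $\N$. The initial nodes induce the same distribution on classes. So do paired nodes with $j=T+1$, because $\varphi_{yx}(a+e_{\ell(y)})=\varphi_{yx}(a)+B^{\ell(x)}$. Any other two paired nodes move to paired nodes, and their windows are shifted by at most a $1/W$ fraction of the width. Their distributions on classes thus have distance at most $2/W\le2\eps$. Taking midpoints as centers gives $\M\simeq_\eps\N$.

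\smallskip\noindent\textbf{Soundness.} Suppose that a transitive $\delta$-bisimulation $R$ relates the initial nodes. We construct a labeling that satisfies at least a $\gamma$ fraction of the edges.

\emph{Step 1: short vectors.} By Lemma~\ref{lem:match}, for at least an $\eta$ fraction of the vertices $y$ there are $a\in V^0$ and $b\in V^1$ such that $(y,1,a)$ and $(y,1,b)$ are related. Call these vertices \emph{good}. For each of them fix such $a,b$ and put $z^y=b-a$. Applying the lemma repeatedly shows that $(y,j,a)$ and $(y,j,b)$ are related for all $j\le T+1$, and that their windows meet for all $j\le T$. So for every $I\subseteq\Sigma$, the sum $z^y(I)$ is congruent to an integer in $(-W,W)$.

In particular we can represent each coordinate of $z^y$ by an integer in $(-W,W)$. Since $p>(q+1)W$, the congruences then hold as equalities in $\Z$:
\begin{equation}\label{eq:short}
|z^y(I)|<W\ \text{ for all }I\subseteq\Sigma,\qquad z^y(\Sigma)=1 .
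\end{equation}
Taking for $I$ the positive and the negative coordinates shows that the support of $z^y$ has fewer than $2W$ elements. It is also nonempty.

\emph{Step 2: unique shifts.} Call $g\in\Z_p$ a \emph{shift at $x$} if $(x,h)^0$ and $(x,h+g)^1$ are related for some $h$. By Lemma~\ref{lem:match} they are then related for all $h$. Suppose that $g\ne g'$ are both shifts at $x$. By transitivity, $(x,h)^1$ and $(x,h+g-g')^1$ are related for all $h$. As $p$ is prime, all nodes $(x,h)^1$ lie in one class. But $(x,0)^1$ and $(x,WH)^1$ have disjoint windows, contradicting Lemma~\ref{lem:match}. So there is at most one shift at $x$.

\emph{Step 3: decoding.} Call an edge $yx$ \emph{good} if $y$ is good and the letter $x$ is matched for $(y,T+1,a)$ and $(y,T+1,b)$, with $a,b$ as fixed for $y$. By Lemma~\ref{lem:match} and regularity, at least an $\eta^2$ fraction of the edges is good. For a good edge, the shift at $x$ is
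\[
\varphi_{yx}(b)-\varphi_{yx}(a)\equiv\sum_{\sigma\in\Sigma}w^{yx}_\sigma B^\sigma\pmod p,
\qquad\text{where } w^{yx}_\sigma=z^y\bigl(\pi_{yx}^{-1}(\sigma)\bigr).
\]
By \eqref{eq:short}, the entries of $w^{yx}$ lie in $(-W,W)$ and sum to $1$.

Let $yx$ and $y'x$ be good edges and put $\Delta=w^{yx}-w^{y'x}$. By Step 2, $p$ divides $\sum_\sigma\Delta_\sigma B^\sigma$. As $|\Delta_\sigma|<B$, this sum has absolute value less than $B^q<p$, so it is $0$. The lowest nonzero entry of $\Delta$ would then be divisible by $B$. Hence $\Delta=0$, and all good edges at $x$ have the same nonzero vector $w^x$.

Choose $\ell(x)$ in the support of $w^x$ whenever $x$ lies on a good edge. For good $y$, choose $\ell(y)$ uniformly at random from the support of $z^y$. Label the other vertices arbitrarily. If $yx$ is good, then $z^y(\pi_{yx}^{-1}(\ell(x)))\neq0$, so the edge is satisfied with probability at least $1/(2W)$. Some labeling therefore satisfies at least an $\eta^2/(2W)=\gamma$ fraction of the edges. \qed

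\subsection{Proof of Theorem~\ref{thm:ratio}}\label{app:ratio}

An instance of positive 1-in-3-SAT consists of $m\ge1$ triples of variables from $\{1,\dots,N\}$, where repetitions are allowed and $N\le3m$. It asks for an assignment that makes exactly one position of each triple true. The problem is \NP-hard by a linear-size reduction from 3-SAT \cite{Schaefer}. By the sparsification lemma \cite{IPZ}, ETH therefore gives a $c>0$ such that it cannot be solved in time $O(2^{cm})$. The idea of letting states choose between two partners subject to a balance of probabilities comes from the \textsc{SubsetSum} reduction in \cite{KT}.

\smallskip\noindent\textbf{Construction.} Given an instance and $L\ge2$, we define generators $\M$ and $\N$ over $\{\mathsf a,\mathsf b\}$. Each has its own nodes $c_1,\dots,c_m$ and $t_1,\dots,t_m$, and its own sink $c_{m+1}$, which emits $\mathsf b$ and stays. The initial node is $c_1$. In addition, $\M$ has ladder nodes $\lambda^0_j$, and $\N$ has ladder nodes $\lambda^i_j$ for $1\le i\le N$, where $0\le j\le L$. The distributions are
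\begin{align*}
P(c_k)&=\tfrac12(\mathsf a,c_{k+1})+\tfrac12(\mathsf b,t_k) &&(k\le m),\\
P(\lambda^i_j)&=\bigl(1-\tfrac jL\bigr)(\mathsf a,\lambda^i_{j+1})+\tfrac jL(\mathsf b,c_{m+1}),\\
P(t_k)&=\tfrac13(\mathsf b,\lambda^0_0)+\tfrac23(\mathsf b,\lambda^0_1) &&\text{in }\M,\\
P(t_k)&=\tfrac13(\mathsf b,\lambda^{i_1}_0)+\tfrac13(\mathsf b,\lambda^{i_2}_0)+\tfrac13(\mathsf b,\lambda^{i_3}_0) &&\text{in }\N,
\end{align*}
where $(i_1,i_2,i_3)$ is the $k$-th triple and terms with coefficient $0$ are omitted. The total number of states satisfies $L\le n\le CmL$ for an absolute constant $C$.

\smallskip\noindent\textbf{A solution gives $\M\simeq_{1/L}\N$.} Put $f_i=1$ if variable $i$ is false, $f_i=0$ if it is true, and $f_0=0$. Pair the two copies of each $c_k$ and of each $t_k$. For $0\le j\le L$, form the class
\[
K_j=\{\lambda^i_{j'}\mid\min\{L,j'+f_i\}=j\}.
\]
The copies of $c_k$ induce the same distribution on classes. So do the copies of $t_k$: both emit $\mathsf b$ and move to $K_0$ with probability $\frac13$ and to $K_1$ with probability $\frac23$. A node $\lambda^i_{j'}\in K_j$ has $j'\in\{j-1,j\}$. With probability $j'/L$ it emits $\mathsf b$ and moves to a sink, and otherwise it emits $\mathsf a$ and moves to $K_{\min\{j+1,L\}}$. The distributions within $K_j$ thus lie on a segment of $L_1$-length at most $2/L$, and its midpoint is a center.

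\smallskip\noindent\textbf{$\M\sim^*_\delta\N$ with $\delta<\frac13$ gives a solution.} Let $R$ be a witness. If the copies of $c_k$ are related and $k\le m$, then both letters are matched by Lemma~\ref{lem:match}, since $1-\delta>\frac12$. By induction, the copies of every $t_k$ are related.

The nodes $\lambda^0_0$ and $\lambda^0_1$ are not related. Otherwise let $K$ be their class. The node $\lambda^0_0$ always emits $\mathsf a$ and moves into $K$. By Lemma~\ref{lem:match}, $\lambda^0_j\in K$ then implies $j<L$ and $\lambda^0_{j+1}\in K$, which is impossible.

Let $A$ be the class of the state $(\mathsf b,\lambda^0_0)$. By \eqref{eq:tv} and the previous paragraph, $(\mathsf b,\lambda^0_1)\notin A$. Declare variable $i$ true iff $(\mathsf b,\lambda^i_0)\in A$. In $\M$, the node $t_k$ enters $A$ with probability $\frac13$. In $\N$, it does so with probability $r/3$, where $r$ is the number of true positions in the $k$-th triple. Since $\delta<\frac13$, we get $r=1$.

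\smallskip\noindent\textbf{Choice of $L$.} We have $d^b=d^*\le d^\simeq$ for these LMCs. All three values are at most $1/L$ if the instance has a solution, and at least $1/3$ otherwise. So any approximation ratio below $L/3$ decides the instance.

For the first statement, let $\kappa\in(0,1)$ and $L=m^{\lceil2/\kappa\rceil}$. Then $n^{1-\kappa}\le Cm\,L^{1-\kappa}<L/3$ for large $m$.

For the second, suppose that an algorithm runs in polynomial time with ratio $n/(g(n)\log n)$, where $g(n)\to\infty$. For $\alpha>0$ take $L=\lceil2^{\alpha m}\rceil$. The ratio is at most $CL/(\alpha g(n))$, which is less than $L/3$ for large $m$. This solves the instance in time $2^{O(\alpha m)}$, where the implied constant does not depend on $\alpha$. For small $\alpha$ this contradicts ETH. \qed

\subsection{Proof of Theorem~\ref{thm:alg}}\label{app:alg}

We may assume that $n$ is large, as bounded instances can be solved by trying all equivalences. Put
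\[
k=\left\lceil\frac{\log n}{\log\log n\,\log\log\log n}\right\rceil,\qquad r=\lceil n/k\rceil,\qquad\beta=\frac{\log\log k}{r}.
\]
Then $k\ge4$, $\beta\log k\le1$ and $k\log k\log\log k=O(\log n)$. We first describe a polynomial-time search for a given $\eps$. If it succeeds, it returns an $8r\eps$-perturbed bisimulation containing $(s,t)$. It always succeeds if $s\sim^*_\eps t$.

\smallskip\noindent\textbf{The search.} Start with the partition $\Pi$ of the states by their labels.
\begin{enumerate}
\item Compute the largest $\eps$-bisimulation $G$ that only relates states in the same block of $\Pi$. This is $\sim_\eps$ after relabeling each state by its block. If $(s,t)\notin G$, this branch fails. Otherwise replace $\Pi$ by the partition into connected components of the graph $G$.
\item If every component has diameter at most $4r$, return $\Pi$.
\item Otherwise some component $C$ contains two states at distance more than $4r$. Their balls of radius $2r$ are disjoint, so one of these balls has at most $|C|/2$ states. Let $B_j$ be the ball of radius $j$ around the corresponding state, and put $b_j=|B_j|$ and $g_j=\log(|C|/b_j)$. Choose $j$ with $r\le j<2r$ to minimize
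\[
\frac{b_{j+1}-b_j}{b_j\lfloor g_{j+1}\rfloor}.
\]
Branch over all subsets $Z\subseteq B_{j+1}\setminus B_j$. In each branch, split $C$ into $D=B_j\cup Z$ and $C\setminus D$, and go to step 1.
\end{enumerate}

\noindent\textbf{Correctness.} By Lemma~\ref{lem:closure}(ii), a returned partition is an $8r\eps$-perturbed bisimulation. Now let $R$ be a transitive $\eps$-bisimulation containing $(s,t)$. We claim that on some branch $R$ always refines $\Pi$, so that this branch does not fail.

The claim holds initially. If $R$ refines $\Pi$, then $R\subseteq G$, so step 1 preserves it. Moreover, the classes of $R$ are cliques in $G$. In step 3 we thus have $B_j\subseteq R(B_j)\subseteq B_{j+1}$. The branch with $D=R(B_j)$ preserves the claim.

\smallskip\noindent\textbf{Running time.} Each split creates a new block, so a branch has at most $n$ splits. We bound the number of bits guessed along an arbitrary branch.

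In step 3, for $r\le j\le2r$ we have $r\le b_j\le|C|/2$, and hence $1\le g_j\le\log k$. The $r$ ratios $g_j/g_{j+1}$ with $r\le j<2r$ have product at most $\log k$. So one of them is at most $2^\beta$. For this index, two applications of the inequality $2^x-1\le x$ on $[0,1]$ give
\[
g_j-g_{j+1}\le\beta g_{j+1}\le1
\qquad\text{and}\qquad
\frac{b_{j+1}-b_j}{b_j}=2^{g_j-g_{j+1}}-1\le\beta g_{j+1}\le2\beta\lfloor g_{j+1}\rfloor .
\]
For the index $j$ that the search chooses, the number of guessed bits is therefore
\[
b_{j+1}-b_j\le2\beta\,b_j\,g_{j+1}.
\]

Consider the potential
\[
\Phi(\Pi)=\sum_{u\in S}\max\Bigl\{0,\ \log\frac{|[u]_\Pi|}{r}\Bigr\}.
\]
It lies between $0$ and $n\log k$, and refining $\Pi$ never increases it. In a split we have $r\le b_j\le|D|\le b_{j+1}$. The term of each state in $D$ thus drops by $\log(|C|/|D|)\ge g_{j+1}$, and $\Phi$ drops by at least $b_jg_{j+1}$. Along any branch the number of guessed bits is consequently at most
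\[
2\beta n\log k\le2k\log k\log\log k=O(\log n).
\]
So the search tree has polynomially many leaves, and the search takes polynomial time.

\smallskip\noindent\textbf{The approximation.} If $s$ and $t$ are bisimilar, return $0$. Otherwise \eqref{eq:tv} gives $d^*\ge1/\Lambda$, where $\Lambda$ is the product of the denominators of the transition probabilities. Run the search for $\eps=2^{-i}$ with $0\le i\le\lceil\log\Lambda\rceil$, and let $\eps_0$ be the smallest value for which it succeeds. Then $\eps_0\le2d^*$, so
\[
d^*\le d^\simeq\le8r\eps_0\le16r\,d^* .
\]
Thus $8r\eps_0$ approximates both values within $16r=O(n/k)$. \qed

\section{Proofs of Section~\ref{sec:weak}}\label{app:weak}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Write $h_u(A)=\Pr_u(L(u)\U A)$. This quantity is monotone in $A$ and can be computed in polynomial time by solving a linear system \cite{BK}.

\smallskip\noindent\textbf{\coNP-membership.} Let $R$ initially relate all equally labeled states. Repeatedly guess a pair $(u,v)\in R$ and a set $A$, verify that $h_u(A)>h_v(R(A))+\eps$, and delete $(u,v)$ and $(v,u)$ from $R$. Accept once $(s,t)\notin R$.

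By monotonicity, no diagonal pair is ever deleted, and $R$ always contains every weak $\eps$-bisimulation. If no deletion is possible, then $R$ is itself a weak $\eps$-bisimulation. As there are at most $|S|^2$ deletions, this is an \NP\ procedure for $s\not\approx^w_\eps t$.

\smallskip\noindent\textbf{\coNP-hardness.} Fix a rational $\eps\in(0,1)$. Given a simple graph $(V,E)$ with $m$ edges and an integer $1\le k\le m$, it is \NP-hard to decide whether some cut has at least $k$ edges \cite{GJS}. Let $\vec E$ be the set of the $2m$ orientations of the edges, and put
\[
\rho=\frac{\eps(1-\eps)}4,\qquad\kappa=\frac{\rho(k-1)}{2m},\qquad\theta=\frac{\eps-\kappa}{1-\kappa}.
\]
Then $\kappa\le\frac1{32}$, $0<\theta\le\eps$ and $\theta+(1-\theta)\kappa=\eps$.

The LMC has equally labeled states $s$, $t$, $u_{ij}$ for $(i,j)\in\vec E$, and $w_i$ for $i\in V$. It also has absorbing states $y$, $z$ and $x_i$ for $i\in V$, each with a label of its own. The other transitions are
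\begin{align*}
P(s)&=\theta\,y+\frac{1-\theta}{2m}\sum_{(i,j)\in\vec E}u_{ij}, & P(u_{ij})&=(1-\rho)\,x_i+\rho\,w_j,\\
P(t)&=\theta\,z+\frac{1-\theta}{2m}\sum_{(i,j)\in\vec E}w_i, & P(w_i)&=x_i .
\end{align*}
Let $T_i=\{w_i\}\cup\{u_{ij}\mid(i,j)\in\vec E\}$, and let $R_0$ be the equivalence whose classes are the sets $T_i$ and singletons for all other states. Square brackets around a condition denote its indicator.

\emph{Claim 1. $R_0$ is a weak $\eps$-bisimulation.} Let $v,v'\in T_i$. If $v\in A$, then $h_{v'}(R_0(A))=1$. Otherwise
\[
h_v(A)\le(1-\rho)[x_i\in A]+\rho\le h_{v'}(R_0(A))+\eps .
\]

\emph{Claim 2. No weak $\eps$-bisimulation relates a state $v\in T_i$ to $t$ or to a state $v'\in T_{i'}$ with $i'\ne i$.} The set $\{x_i\}$ is its own image under any such relation. We have $h_v(\{x_i\})\ge1-\rho\ge\eps+\frac34(1-\eps)$. In contrast,
\[
h_{v'}(\{x_i\})\le\rho<\tfrac34(1-\eps),\qquad
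h_t(\{x_i\})\le\frac{1-\theta}2=\frac{1-\eps}{2(1-\kappa)}<\tfrac34(1-\eps).
\]

\emph{Claim 3. Let $A$ be $R_0$-closed with $s,t\notin A$. Put $I=\{i\mid T_i\subseteq A\}$ and $K=I\cup\{i\mid x_i\in A\}$, and let $e(I,V\setminus K)$ be the number of edges between $I$ and $V\setminus K$. Then}
\begin{equation}\label{eq:cut}
h_s(A)-h_t(A)=\theta\bigl([y\in A]-[z\in A]\bigr)+(1-\theta)\,\rho\,\frac{e(I,V\setminus K)}{2m}.
\end{equation}
Indeed, $h_{w_i}(A)=[i\in K]$. Also, $h_{u_{ij}}(A)$ equals $1$ if $i\in I$, and $(1-\rho)[i\in K]+\rho[j\in K]$ otherwise. Hence
\[
h_{u_{ij}}(A)-h_{w_i}(A)=\rho\,\bigl(1-[i\in I]\bigr)\bigl([j\in K]-[i\in K]\bigr).
\]
The terms $[j\in K]-[i\in K]$ sum to $0$ over $\vec E$, and $I\subseteq K$. Summing over $\vec E$ therefore leaves $\rho\sum_{(i,j)}[i\in I]\,[j\notin K]=\rho\,e(I,V\setminus K)$. This proves \eqref{eq:cut}.

Suppose first that every cut has at most $k-1$ edges. We show that $R=R_0\cup\{(s,t),(t,s)\}$ is a weak $\eps$-bisimulation. By Claim 1, only the two new pairs need to be checked. Since $e(I,V\setminus K)\le k-1$, the difference in \eqref{eq:cut} lies between $-\theta\ge-\eps$ and $\theta+(1-\theta)\kappa=\eps$. Let $A\subseteq S$ be arbitrary. If $A$ contains $s$ or $t$, then $R(A)$ contains both, and both inequalities are trivial. Otherwise $A'=R_0(A)=R(A)$ is as in Claim 3, and
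\[
h_s(A)\le h_s(A')\le h_t(A')+\eps,\qquad h_t(A)\le h_t(A')\le h_s(A')+\eps .
\]
Thus $s\approx^w_\eps t$.

Suppose now that $e(I,V\setminus I)\ge k$ for some $I\subseteq V$, and let $A=\{y\}\cup\bigcup_{i\in I}T_i$. By Claim 2, every weak $\eps$-bisimulation $R$ satisfies $R(A)\subseteq A\cup\{s\}$. Since $s$ is not reachable from $t$, we get $h_t(R(A))\le h_t(A)$. By \eqref{eq:cut},
\[
h_s(A)-h_t(A)\ge\theta+(1-\theta)\frac{\rho k}{2m}>\eps .
\]
Hence $(s,t)\notin R$. So $s\approx^w_\eps t$ holds iff the graph has no cut with at least $k$ edges.
\end{proof}

\end{document}
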